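\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ri}{{\rm i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Img}{Im}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{remark}{\sc Remark}
\newenvironment{proof}{\par\noindent P~r~o~o~f~.~}%
  {\hfill$\Box$\par\medskip}

\title{\normalsize\bf A SHORT PROOF OF THE MENNICKEN--MOTOVILOV THEOREM\\
ON RESONANCES OF $2\times2$ OPERATOR MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
Mennicken and Motovilov realized resonances of a $2\times2$ operator
matrix as eigenvalues of an operator root of the continued transfer
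function, and obtained basis properties of the root vectors. We give a
short self-contained proof of this result. Completeness, unconditional
convergence and the Bari property all follow from one resolvent
identity, integrated twice, and the Fredholm alternative. The original
assumptions on the growth of the spectral gaps and on the pointwise
decay of the coupling are not needed. An example shows that
completeness can fail if no gap condition is imposed.
\end{quote}

\section{Introduction}
\label{Intro}

Let $A_0$ and $A_1$ be selfadjoint operators in separable Hilbert spaces
$\cH_0$ and $\cH_1$, and let $B_{01}=B_{10}^*:\cH_1\to\cH_0$ be bounded.
With the selfadjoint operator matrix
\begin{equation}
\label{matrix}
\bH=\begin{pmatrix}A_0&B_{01}\\ B_{10}&A_1\end{pmatrix}
\end{equation}
one associates the {\em transfer function}
\begin{equation}
\label{trf}
M(z)=A_1-z+B_{10}(z-A_0)^{-1}B_{01}.
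\end{equation}
For nonreal $z$ it has a bounded inverse, namely the lower right block
of $(\bH-z)^{-1}$. If $M$ continues analytically through the continuous
spectrum of $A_0$, the discrete spectrum of the continuation on the
unphysical sheets consists of the {\em resonances} of $\bH$.

One would like to replace the function $M$ by a single operator with the
same eigenvalues and root vectors. A nonlinear equation for such an
operator was written down by {\sc M.\,A.\,Braun}~\cite{Braun}. It was
solved by {\sc A.\,K.\,Motovilov}~\cite{Mot} for weak coupling and
separated spectra of $A_0$ and $A_1$. {\sc R.\,Mennicken} and
{\sc A.\,K.\,Motovilov}~\cite{MM}, \cite{MMlong} treated overlapping
spectra. Their main result is spread over several theorems and has three
parts.
\begin{enumerate}
\item[(A)] Under an explicit smallness condition the equation has a
unique solution $H$ close to $A_1$. This solution depends only on the
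chosen sheet (Theorems~1 and~2 of~\cite{MM}).
\item[(B)] The continued transfer function has $H-z$ as a right factor,
and its spectrum near $\sigma(A_1)$ is $\sigma(H)$ (Theorems~3 and~4
of~\cite{MM}).
\item[(C)] If the eigenvalues of $A_1$ are well separated, the spectral
subspaces of $H$ form an unconditional basis which is quadratically
close to an orthogonal one (Lemma~6 and Theorems~9 and~10 of~\cite{MM}).
\end{enumerate}
Parts (A) and (B) were later carried over to unbounded couplings
in~\cite{HMM} and to $J$-selfadjoint matrices in~\cite{AM}.

The heaviest part is (C). In~\cite{MM} completeness is taken from a
theorem of Keldysh type in the book of {\sc I.\,C.\,Gohberg} and
{\sc M.\,G.\,Krein}~\cite[Theorem~V.10.1]{GK}. Convergence of the
expansions comes from an extension of two theorems of
{\sc T.\,Kato}~\cite[Theorems~V.4.15, V.4.16]{Kato}. Quadratic closeness
is a further theorem. It assumes that the reciprocal gaps of
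$\sigma(A_1)$ are square summable and that the coupling has power decay
along a ray. More recently {\sc A.\,K.\,Motovilov} and
{\sc A.\,A.\,Shkalikov}~\cite{MS} proved the unconditional basis
property for every bounded perturbation smaller than half of the least
gap; see also {\sc B.\,Mityagin} and {\sc P.\,Siegl}~\cite{MiSi}. These
proofs establish completeness by estimates on expanding rectangles, and
separately verify a criterion for unconditional convergence. They do not
give quadratic closeness.

In this note we prove (A), (B) and (C) without any of those results. The
main observation is that the equation for $X=H-A_1$ by itself forces
$\sum_i\|XP_i\|^2<\infty$, where $P_i$ are the eigenprojections of
$A_1$. One can then write down an operator of the form ``identity plus
compact'' which intertwines the spectral projections of $A_1$ and $H$.
It is visibly injective, hence invertible, and all of (C) follows at
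once. Summing maps between corresponding subspaces is a classical
device, which underlies the Bari--Markus theorem~\cite[Ch.~VI]{GK} and
Kato's lemma~\cite{Kato67}. Our contribution is the estimate that makes
it apply directly here.

Sect.~\ref{Cont} fixes the setting. In Sect.~\ref{Basic}
and~\ref{Factor} we prove (A) and (B). The contraction mapping and the
formula for the left factor are those of~\cite{MM}; we only shorten the
two arguments by reading both off one identity. Independence of the
contour then follows from Liouville's theorem, as in the usual
uniqueness proof for Wiener--Hopf factorizations. Part (C) is proved in
Sect.~\ref{Basis}. The supplementary Theorems~5--7 of~\cite{MM} are not
needed and are not revisited. Finally, Theorem~8 of~\cite{MM} asserts
completeness for every $A_1$ with compact resolvent, with no gap
condition. In Sect.~\ref{Example}, on which nothing else depends, we
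show that this assertion is false in that generality.

\section{The continued transfer function}
\label{Cont}

The setting is that of~\cite{MM}. Let $E_0$ be the spectral measure of
$A_0$. Let $\Delta_1,\dots,\Delta_m$ be disjoint open intervals,
possibly unbounded, in the continuous spectrum of $A_0$, and put
$\sigma'=\sigma(A_0)\setminus\bigcup_k\Delta_k$. On $\Delta_k$ the
measure $B_{10}E_0(d\mu)B_{01}$ is assumed to have a density $K'(\mu)$
which extends analytically into two mutually conjugate, simply connected
domains $D_k^\pm\subset\C^\pm$ adjoining $\Delta_k$. These domains are
disjoint for different $k$, and $K'$ is H\"older continuous at the
finite end points of $\Delta_k$. Note that $K'(\bar\mu)=K'(\mu)^*$.

Fix $l=(l_1,\dots,l_m)$ with $l_k=\pm1$, and put
$D_l=\bigcup_kD_k^{l_k}$. Deform each $\Delta_k$ into a locally
rectifiable Jordan arc $\Gamma_k$ in $D_k^{l_k}$, keeping its finite end
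points. Write $\Gamma=\bigcup_k\Gamma_k$, and let $D(\Gamma)\subset D_l$
be the region between the intervals and the arcs. On the set
$\Sigma=\sigma'\cup\Gamma$ consider the operator-valued measure
$$
K(d\mu)=B_{10}E_0(d\mu)B_{01}\ \ \text{on }\sigma',\qquad
K(d\mu)=K'(\mu)\,d\mu\ \ \text{on }\Gamma .
$$
Let $\nu$ be its variation with respect to the operator norm, and set
$$
v=\nu(\Sigma),\qquad d=\dist\{\sigma(A_1),\Sigma\}.
$$
These are the quantities ${\cal V}_0(B,\Gamma)$ and $d_0(\Gamma)$
of~\cite{MM}. We call $\Gamma$ {\em admissible} if it satisfies the
smallness condition of that paper,
\begin{equation}
\label{small}
v<d^2/4 .
\end{equation}
A bounded norm-continuous operator function $F$ on $\Sigma$ is a uniform
limit of countably valued Borel functions. Since $v<\infty$, its
integral against $K$ is therefore defined, and
$$
\Bigl\|\int_\Sigma K(d\mu)F(\mu)\Bigr\|
\le\int_\Sigma\|F(\mu)\|\,\nu(d\mu).
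$$

The function
\begin{equation}
\label{MG}
M(z,\Gamma)=A_1-z+\int_\Sigma\frac{K(d\mu)}{z-\mu}
\end{equation}
is holomorphic outside $\Sigma$. By Cauchy's theorem,
\begin{equation}
\label{same}
M(z,\Gamma)=M(z)\qquad\text{for }
z\notin\sigma(A_0)\cup\overline{D(\Gamma)} .
\end{equation}
For unbounded $\Delta_k$ it is understood, as in~\cite{MM}, that the
deformation leaves no contribution at infinity, that is, that
(\ref{same}) holds. Thus (\ref{MG}) continues $M$ through the intervals
$\Delta_k$ into the part $D(\Gamma)$ of the neighboring unphysical
sheets.

We write $\cO_s=\{z:\dist\{z,\sigma(A_1)\}\le s\}$. For bounded $X$ and
$z\notin\cO_{\|X\|}$ the Neumann series gives
\begin{equation}
\label{res}
\|(A_1+X-z)^{-1}\|\le\frac1{\dist\{z,\sigma(A_1)\}-\|X\|}\,.
\end{equation}

\section{Solvability of the basic equation}
\label{Basic}

For an operator $Y$ in $\cH_1$ whose resolvent is bounded on $\Sigma$,
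put
$$
V(Y)=\int_\Sigma K(d\mu)\,(Y-\mu)^{-1}.
$$
Then $M(z,\Gamma)=A_1-z+V(zI)$. The {\em basic equation} is
\begin{equation}
\label{basic}
X=V(A_1+X).
\end{equation}
The resolvent identity gives
\begin{equation}
\label{diff}
V(Z)-V(Y)=\int_\Sigma K(d\mu)\,(Y-\mu)^{-1}(Y-Z)(Z-\mu)^{-1}.
\end{equation}
This holds on $\cH_1$ if $Z$ is a bounded perturbation of $Y$, and on
$\cD(Y)$ if $Z=zI$. For an admissible contour put
$$
r_\pm=d/2\pm\sqrt{d^2/4-v},\qquad\text{so that}\quad
r_-+r_+=d,\quad r_-r_+=v .
$$

\begin{theorem}
\label{Solv}
If $\Gamma$ is admissible, then Eq.~{\rm(\ref{basic})} has exactly one
solution with $\|X\|<r_+$. This solution satisfies $\|X\|\le r_-$.
\end{theorem}

\begin{proof}
Let $\|X\|\le r_-$ and $\|X'\|<r_+$. By (\ref{res}),
$\|(A_1+X-\mu)^{-1}\|\le1/r_+$ on $\Sigma$. Hence
$\|V(A_1+X)\|\le v/r_+=r_-$, and (\ref{diff}) gives
$$
\|V(A_1+X')-V(A_1+X)\|\le\frac{r_-}{d-\|X'\|}\,\|X'-X\| .
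$$
For $\|X'\|\le r_-$ the fraction is at most $r_-/r_+<1$, so Banach's
principle yields a solution $X$ with $\|X\|\le r_-$. For all
$\|X'\|<r_+$ the fraction is less than $1$, so no other such $X'$ is a
solution.
\end{proof}

In~\cite{MM} unique solvability is stated in the balls $\|X\|\le r$ with
$r_-\le r<d-\sqrt v$. These are covered, since $d-\sqrt v\le r_+$. From
now on $X$ is the solution just found, and
$$
H=A_1+X,\qquad R(z)=(H-z)^{-1}.
$$

\section{Factorization and the spectrum}
\label{Factor}

\begin{theorem}
\label{Fact}
Let $\Gamma$ be admissible. For $z\notin\Sigma$,
\begin{equation}
\label{fact}
M(z,\Gamma)=W(z)(H-z),\qquad
W(z)=I+\int_\Sigma K(d\mu)\,\frac{R(\mu)}{z-\mu}\,.
\end{equation}
For $z\in\cO_{d/2}$ the bounded operator $W(z)$ is invertible, and
$\|W(z)^{-1}\|\le(1-4v/d^2)^{-1}$. Consequently
$$
\sigma\bigl(M(\cdot,\Gamma)\bigr)\cap\cO_{d/2}
=\sigma(H)\subset\cO_{\|X\|}.
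$$
The equality also holds separately for the point and continuous spectra,
and the root vectors are the same. The nonreal spectrum of $H$ lies in
$D(\Gamma)$.
\end{theorem}

\begin{proof}
By (\ref{basic}), $M(z,\Gamma)=H-z+V(zI)-V(H)$. So (\ref{fact}) is
(\ref{diff}) with $Y=H$ and $Z=zI$. For $z\in\cO_{d/2}$ and
$\mu\in\Sigma$ we have $|z-\mu|\ge d/2$ and $\|R(\mu)\|\le2/d$. Thus
$\|W(z)-I\|\le4v/d^2<1$, which gives the bound for the inverse.

The inclusion $\sigma(H)\subset\cO_{\|X\|}$ follows from (\ref{res}). An
invertible holomorphic left factor preserves invertibility, kernels,
Jordan chains, and closedness and density of ranges. This proves the
statements on the spectra and root vectors. Finally, at a nonreal point
of $\cO_{d/2}\setminus D(\Gamma)$ the operator $M(z,\Gamma)=M(z)$ is
boundedly invertible, and hence so is $H-z$.
\end{proof}

\begin{theorem}
\label{Indep}
All admissible contours in $D_l$ give the same solution $X$. Hence
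$\|X\|\le r_0(B)$, where $r_0(B)$ is the infimum of $r_-$ over these
contours. The number $r_0(B)$ is the same for all $l$.
\end{theorem}

\begin{proof}
Mark with a tilde the objects belonging to a second contour, where
$\tilde d\le d$. The functions $M(\cdot,\Gamma)$ and
$M(\cdot,\tilde\Gamma)$ are holomorphic in each disc
$|z-\lambda|<\tilde d$ with $\lambda\in\sigma(A_1)$. By (\ref{same})
they agree on an open part of the disc (near $\lambda$, and on the side
opposite to $D_k^{l_k}$ if $\lambda\in\Delta_k$). So they agree on the
whole disc. Choose $s$ with $\|\tilde X\|<s<\tilde d/2$. By
(\ref{fact}),
$$
W(z)^{-1}\tilde W(z)=I+(X-\tilde X)(\tilde H-z)^{-1},
\qquad z\in\cO_{\tilde d/2}\setminus\cO_s .
$$
The left side is holomorphic and bounded in $\cO_{\tilde d/2}$. The
right side is holomorphic and bounded outside $\cO_s$, and tends to $I$
as $z\to\ri\infty$. By Liouville's theorem both sides equal $I$, whence
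$X=\tilde X$. The last assertion holds because reflecting an arc
$\Gamma_k$ in the real axis changes neither $v$ nor $d$.
\end{proof}

\section{Completeness and basis properties of the root vectors}
\label{Basis}

Let $\Gamma$ be admissible. Let $A_1$ be bounded from below, with compact
resolvent and distinct eigenvalues $\lambda_1<\lambda_2<\cdots$. Our
only further assumption is that, for some $i_0\ge2$ and some $r>\|X\|$,
\begin{equation}
\label{gap}
\lambda_i-\lambda_{i-1}>2r\qquad\text{for all }i\ge i_0 .
\end{equation}
By Theorem~\ref{Indep} this includes the choice $r>r_0(B)$ made
in~\cite{MM}.

The index $i$ now runs through $0,i_0,i_0+1,\dots$\,. For $i\ge i_0$ let
$\gamma_i$ be the circle $|z-\lambda_i|=r$, and let $\gamma_0$ be the
circle with diameter $[\lambda_1-r,\lambda_{i_0-1}+r]$. These circles lie
outside one another, stay at distance at least $r$ from $\sigma(A_1)$,
and together enclose $\sigma(A_1)$ and $\sigma(H)$. Put
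$$
P_i=-\frac1{2\pi\ri}\int_{\gamma_i}(A_1-z)^{-1}dz,\qquad
Q_i=-\frac1{2\pi\ri}\int_{\gamma_i}R(z)\,dz,
$$
and $\cM_i=P_i\cH_1$, $\cN_i=Q_i\cH_1$. The $P_i$ are mutually
orthogonal projections of finite rank with sum $I$, and
$Q_iQ_j=\delta_{ij}Q_i$. By (\ref{res}), the Riesz projection of
$A_1+tX$ for $\gamma_i$ is norm continuous in $t\in[0,1]$. Its rank is
therefore constant, so that
\begin{equation}
\label{dim}
\dim\cN_i=\dim\cM_i<\infty .
\end{equation}
In particular $\cN_i$ is spanned by root vectors of $H$. By
Theorem~\ref{Fact} these are root vectors of $M(\cdot,\Gamma)$.

\begin{lemma}
\label{Key}
The numbers $\varepsilon_i=\|Q_iP_i-P_i\|$ satisfy
$\sum_i\varepsilon_i^2<\infty$.
\end{lemma}

\begin{proof}
Let $i\ge i_0$. From $(H-z)P_i=(\lambda_i-z)P_i+XP_i$ we get
\begin{equation}
\label{key}
R(z)P_i=\frac{P_i-R(z)XP_i}{\lambda_i-z}\,.
\end{equation}
First integrate (\ref{key}) over $\gamma_i$. By (\ref{res}) this gives
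$$
\varepsilon_i\le\frac{\|XP_i\|}{r-\|X\|}\,.
$$
Now integrate (\ref{key}) over $\Sigma$ against $K$. By the basic
equation the left side becomes $XP_i$. Since
$\|R(\mu)X\|\le r_-/r_+<1$ on $\Sigma$, we obtain
$$
\|XP_i\|^2\le
\Bigl(2\int_\Sigma\frac{\nu(d\mu)}{|\lambda_i-\mu|}\Bigr)^2
\le4v\int_\Sigma\frac{\nu(d\mu)}{|\lambda_i-\mu|^2}\,.
$$
Fix $\mu\in\Sigma$. On either side of $\Real\mu$, the nearest
$\lambda_i$ is at distance at least $d$ from $\mu$, and by (\ref{gap})
the following ones are at distances at least $2r,4r,\dots$\,. Hence
$\sum_{i\ge i_0}|\lambda_i-\mu|^{-2}\le2d^{-2}+r^{-2}$, and
$\sum_{i\ge i_0}\|XP_i\|^2\le4v^2(2d^{-2}+r^{-2})$.
\end{proof}

\begin{theorem}
\label{Main}
Under condition {\rm(\ref{gap})} there is a boundedly invertible operator
$S$ such that $S-I$ is compact and $Q_i=SP_iS^{-1}$ for all $i$.
Moreover:
\begin{enumerate}
\item[\rm(a)] $\sum_iQ_i=I$ strongly, in any order of summation, and all
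finite sums of distinct $Q_i$ are uniformly bounded. Thus the $\cN_i$
form an unconditional basis of $\cH_1$. In particular they are
$\omega$-linearly independent, and the root vectors of $H$ are complete.
\item[\rm(b)] This basis is quadratically close to the orthogonal basis
$\{\cM_i\}$: the orthogonal projections $\Pi_i$ onto $\cN_i$ satisfy
$\sum_i\|\Pi_i-P_i\|^2<\infty$.
\item[\rm(c)] If $\dim\cM_i\le n$ for all $i$, then any union of
orthonormal bases of the $\cN_i$ is a Bari basis, that is, a basis
quadratically close to an orthonormal one.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{dim}), the map $Q_i|_{\cM_i}:\cM_i\to\cN_i$ has a polar
decomposition $U_iG_i$ with $U_i:\cM_i\to\cN_i$ unitary and $G_i\ge0$.
For a unit vector $x\in\cM_i$ the number $\|G_ix\|=\|Q_ix\|$ differs
from $1$ by at most $\varepsilon_i$. So $\|G_i-I\|\le\varepsilon_i$, and
\begin{equation}
\label{U}
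\|U_iP_i-P_i\|\le\|U_i(I-G_i)P_i\|+\|Q_iP_i-P_i\|\le2\varepsilon_i .
\end{equation}
For every finite index set $\cI$ and every $x\in\cH_1$ it follows that
$$
\Bigl\|\sum_{i\in\cI}(U_iP_i-P_i)x\Bigr\|
\le2\sum_{i\in\cI}\varepsilon_i\|P_ix\|
\le2\Bigl(\sum_{i\in\cI}\varepsilon_i^2\Bigr)^{1/2}\|x\| .
$$
By Lemma~\ref{Key} the series $\sum_i(U_iP_i-P_i)$ of finite rank
operators converges in norm. Hence the strong sum $S=\sum_iU_iP_i$
exists, and $S-I$ is compact. Clearly
$$
Q_iS=U_iP_i=SP_i .
$$
If $Sx=0$, this gives $P_ix=0$ for all $i$, so $x=0$. By the Fredholm
alternative $S$ is boundedly invertible. Thus $Q_i=SP_iS^{-1}$, and (a)
follows from the same properties of the $P_i$.

Since $\Pi_i=(U_iP_i)(U_iP_i)^*$, the bound (\ref{U}) gives
$\|\Pi_i-P_i\|\le4\varepsilon_i$. This proves (b).

For (c), let $\{\psi_{ij}\}_j$ be an orthonormal basis of $\cN_i$. The
vectors $e_{ij}=U_i^{-1}\psi_{ij}$ form an orthonormal basis of $\cH_1$.
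We have $\psi_{ij}=Se_{ij}$, and
$\sum_{i,j}\|\psi_{ij}-e_{ij}\|^2\le4n\sum_i\varepsilon_i^2<\infty$ by
(\ref{U}).
\end{proof}

\begin{remark}
{\rm Theorem~\ref{Main} and (\ref{dim}) contain Lemma~6 and Theorems~9
and~10 of~\cite{MM}. The following hypotheses of those theorems were not
used: $\lambda_{i+1}-\lambda_i\to\infty$;
$\sum_i(\lambda_{i+1}-\lambda_i)^{-2}<\infty$; the presence of a
horizontal ray in $\Gamma$; and the bound
$\|K'(\mu)\|\le C(1+|\Real\mu|)^{-\theta}$, $\theta>1$, on that ray. For
instance, equally spaced eigenvalues are now allowed.}
\end{remark}

\section{An example without root vectors}
\label{Example}

The proof of (A), (B) and (C) is complete. It remains to explain why we
assert completeness only under a gap condition. The theorem
from~\cite{GK} quoted for Theorem~8 of~\cite{MM} has a Schatten class
hypothesis, which compactness of the resolvent does not supply. For
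general weak perturbations, loss of all root vectors is a known
phenomenon; see {\sc V.\,I.\,Matsaev} and
{\sc E.\,Z.\,Mogul'skii}~\cite{MaMo}. We show that it also occurs for
solutions of the basic equation.

\begin{theorem}
\label{Counter}
There are a matrix {\rm(\ref{matrix})} as in Sect.~{\rm\ref{Cont}}, with
$m=1$ and $\Delta_1=\R$, and an admissible contour, such that $A_1$ has
compact resolvent and $\sigma(H)=\emptyset$.
\end{theorem}

We use the dilation theorem of {\sc B.\,Sz.-Nagy}~\cite[Ch.~I]{NF}: for
a contraction $C$ there is a unitary operator $U$ in a larger space such
that $C^n$ is the compression of $U^n$ for all $n\ge0$. For $h$
holomorphic in the unit disc and continuous in its closure, let $h(C)$
be the compression of $h(U)$. By polynomial approximation,
$h\mapsto h(C)$ is a contractive algebra homomorphism. Clearly
$\Img h\le0$ implies $\Img h(C)\le0$.

\medskip

\begin{proof}
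{\em The operator $H$.} In the closure of the domain
$$
\Omega=\Bigl\{x-\ri y:\ x>0,\ 0<y<\frac1{9(x^2+4)}\Bigr\}
$$
one has $|w+2\ri|\ge1$ and $\Img(w+2\ri)^{-1}\le-(x^2+4)^{-1}$, where
$w=x-\ri y$. Hence
\begin{equation}
\label{scalar}
\tfrac19\Img(w+2\ri)^{-1}\le\Img w\le0 .
\end{equation}
Let $g$ map the unit disc conformally onto the Jordan domain
$\{(w+2\ri)^{-1}:w\in\Omega\}$. By Carath\'eodory's theorem $g$ extends
to a homeomorphism of the closures, and we arrange that $g(1)=0$. Then
$|g|\le1$, and $\Img g<0$ except at the point $1$.

In $\cH_1=L_2(0,1)$ let $(Ju)(t)=\int_0^tu(s)\,ds$. Since
$\Real J\ge0$, the operator $C=(I+J)^{-1}$ is a contraction. Moreover
$C-I=-JC$ is compact, quasinilpotent and injective. Put $T=g(C)$, so
that $\|T\|\le1$. As $g$ is a uniform limit of polynomials vanishing at
$1$, the operator $T$ is a norm limit of commuting compact
quasinilpotent operators. So $T$ is compact and quasinilpotent.

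If $\langle Tx,x\rangle=0$, the spectral theorem for $U$ gives $Ux=x$,
hence $Cx=x$ and $x=0$. Thus $T$ is injective and has dense range.
Therefore
$$
H=T^{-1}-2\ri
$$
is a closed, densely defined operator with empty spectrum.

For $0<\rho<1$ put $g_\rho(\zeta)=g(\rho\zeta)$ and
$f_\rho=1/g_\rho-2\ri$. By (\ref{scalar}),
$\frac19\Img g_\rho(C)\le\Img f_\rho(C)\le0$. Evaluate these quadratic
forms at $u_\rho=g_\rho(C)x$ and let $\rho\to1$. We have
$g_\rho(C)\to T$ in norm, $u_\rho\to u=Tx$, and
$f_\rho(C)u_\rho=x-2\ri u_\rho\to Hu$. This gives
$\frac19\Img\langle Tu,u\rangle\le\Img\langle Hu,u\rangle\le0$ on
$\cD(H)$. So there is a bounded operator $L$ with
$$
\Img\langle Hu,u\rangle=-\langle Lu,u\rangle,\qquad
0\le L\le-\tfrac19\Img T .
$$

{\em The entry $A_1$.} For $u\in\cH_1$ let $u(t)=e^{-\ri tT}u$. Then
$$
\frac d{dt}\|u(t)\|^2=2\Img\langle Tu(t),u(t)\rangle
\le-18\langle Lu(t),u(t)\rangle .
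$$
Hence the formula
$\langle K_0u,u\rangle=2\int_0^\infty\langle Lu(t),u(t)\rangle\,dt$
defines an operator with $0\le K_0\le\frac19I$. Differentiating
$\langle K_0u(s),u(s)\rangle=2\int_s^\infty\langle Lu(t),u(t)\rangle\,dt$
at $s=0$, we find $\Img\langle K_0Tu,u\rangle=-\langle Lu,u\rangle$.
Consequently
$$
A_1=H-K_0T
$$
is symmetric. The operator $A_1+2\ri=(I-K_0T^2)T^{-1}$ has a compact
inverse. So $A_1$ has compact resolvent, hence regular points in both
half-planes, and is selfadjoint.

{\em The other entries.} Let $A_0$ be multiplication by $\mu$ in
$\cH_0=L_2(\R,\cH_1)$, and let
$$
(B_{01}u)(\mu)=K'(\mu)^{1/2}u,\qquad
K'(\mu)=\frac{2K_0}{\pi(\mu^2+4)}\,.
$$
Take $D_1^\pm=\{0<\pm\Img\mu<2\}$ and $\Gamma=\R-\ri$, so that $d=1$.
For $\mu=x-\ri$ we have $|\mu^2+4|\ge x^2+1$. Thus
$v\le2\|K_0\|\le2/9<1/4$, and $\Gamma$ is admissible. By (\ref{res}) the
resolvent of $H$ is bounded for $\Img\mu\le-1$. Closing $\Gamma$
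downwards and taking the residue at $-2\ri$ gives
$$
V(H)=K_0(H+2\ri)^{-1}=K_0T=H-A_1 .
$$
Since $\|K_0T\|\le1/9<r_+$, the operator $X=K_0T$ is the solution
described in Theorem~\ref{Solv}.
\end{proof}

\bigskip

\noindent{\small AMS Classification Numbers: Primary 47A56;
Secondary 47A55, 47A68, 46B15.}

\begin{thebibliography}{99}
\small
\bibitem{Braun} {\sc Braun, M. A.}: On Relation between Quasipotential
Equation and Schr\"odinger Equation, Teor. Mat. Fiz. {\bf 72} (1987),
394--402 [Russian].
\bibitem{Mot} {\sc Motovilov, A. K.}: Removal of the Resolvent-like
Energy Dependence from Interactions and Invariant Subspaces of a Total
Hamiltonian, J.~Math. Phys. {\bf 36} (1995), 6647--6664.
\bibitem{MM} {\sc Mennicken, R.,} and {\sc Motovilov, A. K.}: Operator
Interpretation of Resonances Generated by Some Operator Matrices,
arXiv:math/9809093 (1998).
\bibitem{MMlong} {\sc Mennicken, R.,} and {\sc Motovilov, A. K.}:
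Operator Interpretation of Resonances Arising in Spectral Problems for
$2\times2$ Operator Matrices, Math. Nachr. {\bf 201} (1999), 117--181
(arXiv:funct-an/9708001).
\bibitem{HMM} {\sc Hardt, V., Mennicken, R.,} and
{\sc Motovilov, A. K.}: Factorization Theorem for the Transfer Function
of a $2\times2$ Operator Matrix with Unbounded Couplings,
arXiv:math/9912220.
\bibitem{AM} {\sc Albeverio, S.,} and {\sc Motovilov, A. K.}: On
Invariant Graph Subspaces of a $J$-Self-Adjoint Operator in the Feshbach
Case, arXiv:1601.06299 (2016).
\bibitem{GK} {\sc Gohberg, I. C.,} and {\sc Krein, M. G.}: Introduction
to the Theory of Linear Nonselfadjoint Operators, American Mathematical
Society, Providence, 1969.
\bibitem{Kato} {\sc Kato, T.}: Perturbation Theory for Linear Operators,
Springer-Verlag, New York, 1966.
\bibitem{MS} {\sc Motovilov, A. K.,} and {\sc Shkalikov, A. A.}:
Unconditional Bases of Subspaces Related to Non-Self-Adjoint
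Perturbations of Self-Adjoint Operators, arXiv:1701.06296 (2017).
\bibitem{MiSi} {\sc Mityagin, B.,} and {\sc Siegl, P.}: Riesz Property
in the Case of Multiple Eigenvalues, arXiv:2605.04659 (2026).
\bibitem{Kato67} {\sc Kato, T.}: Similarity for Sequences of
Projections, Bull. Amer. Math. Soc. {\bf 73} (1967), 904--905.
\bibitem{MaMo} {\sc Matsaev, V. I.,} and {\sc Mogul'skii, E. Z.}: On the
Possibility of Weak Perturbation of a Complete Operator up to a Volterra
Operator, Dokl. Akad. Nauk SSSR {\bf 207} (1972), 534--537 [Russian].
\bibitem{NF} {\sc Sz.-Nagy, B.,} and {\sc Foia\c{s}, C.}: Harmonic
Analysis of Operators on Hilbert Space, North-Holland, Amsterdam, 1970.
\end{thebibliography}
\end{document}
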